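# Factor 2 for $k$-center with outliers in near-linear time, with exactly $k$ centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Yu and Wang showed that a randomized greedy algorithm gives a 2-approximation for $k$-center with $z$ outliers if $(1+\varepsilon)z$ points may be discarded. Their algorithm needs either $O(k/\varepsilon)$ centers or time exponential in $k$. We remove both drawbacks. For fixed $\varepsilon$, in any metric, we obtain factor 2 with exactly $k$ centers in time $\tilde O(\min\{nk,\,nk^2/z\})$. The factor is optimal, and the time matches a known query lower bound up to logarithmic factors. We also give a short deterministic 2-approximation with exactly $k$ centers and exactly $z$ outliers that does not use linear programming. A randomized version of it runs in time $O(nk)+\mathrm{poly}(k,z)$.

## 1. Introduction

### 1.1 The problem

Let $X$ be a set of $n$ points with a metric $d$. Distinct points may be at distance $0$, so multisets are allowed. Let $1\le k\le n$ and $1\le z<n$ be integers.

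For a set $S$ of centers and a real $m\ge0$, let $\mathrm{cost}_m(X,S)$ be the least $r\in[0,\infty]$ such that at most $m$ points $x\in X$ have $d(x,S)>r$. Here $d(x,\emptyset)=\infty$. Let $\mathrm{OPT}$ be the minimum of $\mathrm{cost}_z(X,S)$ over sets of $k$ centers.

Querying a distance, comparing two distances and drawing a uniform random index each take unit time. The notation $\tilde O$ hides factors polylogarithmic in $n$, $k$, $1/\varepsilon$ and the inverse failure probability. None of our bounds depends on the aspect ratio of the metric.

### 1.2 Previous results

**Exactly $z$ outliers.** Charikar, Khuller, Mount and Narasimhan [7] gave a combinatorial 3-approximation running in time $O(kn^2\log n)$. McCutchen and Khuller [16] obtained factor $4+\delta$ in time roughly $nkz+(kz)^2$.

Factor 2 was obtained by LP rounding, by Chakrabarty, Goyal and Krishnaswamy [5] and by Harris, Pensyl, Srinivasan and Trinh [14]. Chakrabarty, Negahbani and Sarkar [6] extended the LP approach, with a small additive error, to centers in an ambient space. We know of no earlier polynomial-time 2-approximation that avoids linear programming; see [2] for a November 2026 account.

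**Slightly more than $z$ outliers.** Grunau and Rozhoň [13] showed that discarding exactly $z$ points requires $\Omega(z^2)$ queries. Fast algorithms therefore discard more. The main results are as follows.

| Source | Factor | Centers | Outliers | Time |
|---|---|---|---|---|
| Ding, Yu, Wang [10] | $2$ | $O(k/\varepsilon)$ | $(1+\varepsilon)z$ | $O(nk/\varepsilon)$ |
| Ding, Yu, Wang [10] | $2$ | $k$ | $(1+\varepsilon)z$ | $O(nk(1+1/\varepsilon)^{k-1})$ |
| Ding et al. [9] | $2$ | $O(k/\varepsilon)$ | $(1+\varepsilon)z$ | $O(nk^2/(\varepsilon^2z))$ |
| Bhaskara, Vadgama, Xu [3] | $2+\delta$ | $k$ | $O(z\log k)$ | $O(nk)$ per radius guess |
| Sampling [8], then LP [5] | $2$ | $k$ | $(1+\varepsilon)z$ | LPs on $\tilde O(nk/(\varepsilon^2z))$ points |
| **Theorem 1** | $2$ | $k$ | $(1+\varepsilon)z$ | $\tilde O(nk/\varepsilon+k^2/\varepsilon^3)$ and $\tilde O(nk^2/(\varepsilon^3z))$ |

The first three rows assume that $z/n$ is bounded away from 1. The fifth row reads all distances in the sample. For fixed $\varepsilon$ this alone takes about $\min\{n,nk/z\}^2$ time, however fast the LP solver is.

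The dynamic algorithm of Biabani et al. [4] has factor $4+\varepsilon$ with $(1+\varepsilon)z$ outliers, and its time per insertion grows as $k^6$. The 2026 graph algorithms of Forster et al. [11] keep the two restrictions of [10]: constant $k$, or $O(k/\varepsilon)$ centers.

### 1.3 New results

We compare with a benchmark at least as strong as $2\,\mathrm{OPT}$. Let $D=D(X,k,z)$ be the least $r\ge0$ for which there is a partition
$$X=Z\cup C_1\cup\dots\cup C_k,\qquad |Z|\le z,\qquad \operatorname{diam}(C_i)\le r .$$
Parts may be empty. A ball of radius $r$ has diameter at most $2r$, so
$$D\le 2\,\mathrm{OPT}.$$
This holds even if the optimum may place its centers anywhere in an ambient space, such as Euclidean space. Our centers always belong to $X$.

**Theorem 1.** Let $0<\varepsilon\le1$. There is a randomized algorithm that, with probability at least $3/4$, returns a set $S$ of $k$ centers with
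$$\mathrm{cost}_{(1+\varepsilon)z}(X,S)\le D\le2\,\mathrm{OPT}.$$
Its running time satisfies all three of the bounds
$$\text{(a) }\ \tilde O\Big(\frac{nk}{\varepsilon}+\frac{k^2}{\varepsilon^3}\Big),\qquad
\text{(b) }\ O(nk)+\tilde O\Big(\frac{k^3}{\varepsilon^3}\Big),\qquad
\text{(c) }\ \tilde O\Big(\frac{nk^2}{\varepsilon^3z}\Big).$$

**Theorem 2.** A set $S$ of $k$ centers with $\mathrm{cost}_z(X,S)\le D\le 2\,\mathrm{OPT}$ can be found without linear programming

- (a) deterministically, in time $O(n^2+nkz^2\log n)$;
- (b) with probability at least $19/20$, in time $O(nk+k^2z^3\log^2(2kz))$.

For fixed $\varepsilon$, Theorem 1 is optimal in two respects.

- *The factor.* Beating 2 is NP-hard for ordinary $k$-center [12, 15]. Replacing each point by $2z+1$ copies transfers this hardness to our setting.
- *The time.* By [13, Theorem 6], there is a constant $C$ such that the following holds for $k\ge C$, $z\ge Ck\log k$ and $n\ge Cz$. Any algorithm that gives, with probability at least $1/2$, an $O(1)$-approximation with $O(z)$ outliers needs $\Omega(nk^2/z)$ queries. Bound (c) matches this up to logarithmic factors.

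We do not determine the optimal dependence on $\varepsilon$. Section 7 shows that the term $k^2/\varepsilon^3$ cannot be improved below $k^2/\varepsilon^2$ when $n=\Theta(k/\varepsilon)$. We also do not claim that Theorem 2 is faster than LP rounding when $z$ is large.

### 1.4 Idea and credits

As in [12, 15], we repeatedly choose an uncovered point and cover the ball of radius $D$ around it. Choosing a point of $C_i$ covers all of $C_i$. Choosing an outlier wastes a center, so one cluster is eventually lost.

Let $a$ be the average size of the remaining clusters. We choose centers so that every point is at least about $a$ times as likely to be *covered* as to be *chosen*. Then the outliers that happen to be covered pay, in expectation, for the clusters that are lost. The main new tool is a sampler that achieves this with $\tilde O(k/\varepsilon^2)$ queries, without knowing $a$.

We also use several known ideas.

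- The potential term "wasted centers times average cluster size" comes from the analysis of $k$-means++ [1] and its adaptation in [3].
- Section 4 uses Megiddo's parametric search [17].
- Section 5 uses sampling among the farthest points [10] and uniform sampling [8].
- Greedy selection in a priority order, used in Section 6, also appears in [5], where the priorities come from an LP.

Throughout, fix a partition attaining $D$. We call the points of $Z$ *outliers* and the sets $C_i$ *clusters*. It suffices to find at most $k$ centers, since adding centers never increases the cost.

## 2. The sampler

Let $U$ be a set of $u\ge1$ points with a reflexive symmetric relation $\sim$. Write $N(p)=\{x\in U:x\sim p\}$. A *clique* is a set of pairwise related points. Let $K$ and $H$ be positive integers.

The sampler maintains *particles*. Each has a location in $U$ and a *clock*. When a particle is created, its clock is drawn independently and uniformly from $[0,1)$.

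> **Pick$(U,\sim)$**
>
> 1. Create $K$ particles at independent uniform points of $U$.
> 2. For $s=1,\dots,H$, *serve* the particle with the smallest clock, as follows. Let $p_s$ be its location. Add 1 to its clock. Draw $x_s$ uniformly from $U$. If $x_s\in N(p_s)$, create a particle at $x_s$.
> 3. Return $p=p_s$ for a uniformly random $s\in\{1,\dots,H\}$.

Only the relative order of the initial clocks affects the execution, so a random permutation can replace them. With a heap, Pick takes time $O((K+H)\log(K+H))$.

**Lemma 3.** For $A\subseteq U$, put $F(A)=\mathbb E|N(p)\cap A|+\frac KH|A|$.

- (a) $\Pr[p\in A]\le \big(\tfrac HK+1\big)F(A)/u$.
- (b) Suppose $U$ contains $q\ge1$ disjoint, possibly empty, cliques with $c$ points in total. Then for every $\eta>0$,
$$\frac{c-\eta u}{q}\,\Pr[p\in A]\le F(A)+ue^{-\eta K}.$$

*Proof.* Fix a real $\tau>0$. Call a service *early* if the clock of the served particle is below $\tau$ just before that service. Let $\mathcal E$ be the event that all $H$ services are early.

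A particle with initial clock $\xi$ can receive at most
$$\nu(\xi)=|\{i\in\mathbb Z_{\ge0}:\xi+i<\tau\}|$$
early services. This number is $\lfloor\tau\rfloor$ plus a Bernoulli variable of mean $\tau-\lfloor\tau\rfloor$, so its mean is $\tau$. The initial clock is independent of whether and where the particle is created.

The expected number of particles created in $A$ is
$$\frac{K|A|}u+\sum_{s=1}^H\frac{\mathbb E|N(p_s)\cap A|}{u}=\frac{H\,F(A)}u .$$
So the expected number of early services located in $A$ is at most $\tau HF(A)/u$. Dividing by $H$ gives
$$\Pr[p\in A\text{ and }\mathcal E]\le \tau F(A)/u. \tag{1}$$

(a) Before any service, some initial particle has been served fewer than $H/K$ times. Its clock is below $H/K+1$. So for $\tau=H/K+1$ the event $\mathcal E$ always holds, and (1) gives the claim.

(b) The claim is trivial if $c\le\eta u$. Otherwise define $\tau$ by $u/\tau=(c-\eta u)/q$. This quantity is at most $u$. By (1), it suffices to show that $\mathcal E$ fails with probability at most $e^{-\eta K}$.

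Give every potential particle, in advance, its own independent sequence of random choices. The $i$-th entry is the point it draws at its $i$-th service, together with the initial clock of the resulting child, if there is one. This does not change the distribution of the execution.

For each initial particle, these choices define the tree of descendants that would arise if every particle received exactly its $\nu(\xi)$ early services. The $K$ trees are independent.

If $\mathcal E$ fails, then at some moment every existing particle has clock at least $\tau$, and so has received all its early services. By induction on depth, every node of the $K$ trees exists at that moment. Hence all $K$ trees are finite. It remains to show that each tree is infinite with probability at least $\eta$.

Suppose the root lies in one of the given cliques, of size $c_i>0$. Keep only the descendants whose whole line of ancestors, including themselves, lies in this clique. Every draw that lands in the clique creates a child. So these descendants form a Galton–Watson process whose offspring count is a sum of independent Bernoulli variables with total mean $m=\tau c_i/u$. Its generating function satisfies $f(x)\le e^{-m(1-x)}$ on $[0,1]$.

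If $m>1$, then $f(1/m)\le e^{1-m}\le1/m$. Since $f$ is nondecreasing, all iterates $f(f(\cdots f(0)))$ are at most $1/m$. Hence so is their limit, the extinction probability. The survival probability is therefore at least $1-1/m$. This bound holds trivially when $m\le1$.

Averaging over the location of the root, the tree is infinite with probability at least
$$\sum_{i:\,c_i>0}\frac{c_i}u\Big(1-\frac u{\tau c_i}\Big)\ge\frac cu-\frac q\tau=\eta. \qquad\square$$

## 3. One greedy trial

Set
$$\eta=\frac{\varepsilon}{100(1+\ln k)},\qquad K=\Big\lceil\frac1\eta\ln\frac{nk}\eta\Big\rceil,\qquad H=\Big\lceil\frac{Kk}\eta\Big\rceil,$$
$$\tau_0=\frac HK+1,\qquad L=\Big\lceil\frac{32\,\tau_0\,n}{\varepsilon z}\Big\rceil .$$
Then $K/H\le\eta/k$ and $ne^{-\eta K}\le\eta/k$.

> **Trial$(r)$**, for $r\ge0$
>
> Start with $U=X$ and $S=\emptyset$. For $i=0,1,\dots,\lfloor\log_2n\rfloor$, run the following *phase $i$* if $|S|<k$ and $|U|>n/2^{i+1}$.
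>
> 1. Draw $L$ independent uniform pairs from $U\times U$. Let $h$ be the smallest of their distances that exceeds $r$, or $h=\infty$ if there is none. Define $x\sim y$ to mean $d(x,y)<h$.
> 2. While $|S|<k$ and $|U|>n/2^{i+1}$, perform a *step*: let $p=\mathrm{Pick}(U,\sim)$, add $p$ to $S$, and remove $N(p)$ from $U$.
>
> Return $S$.

At the end, $|S|=k$ or $U=\emptyset$. We use $h$ in place of $r$ so that the trial depends on $r$ only through $O(\log n)$ batches of comparisons. Section 4 relies on this.

**Lemma 4.** If $r\ge D$, the final set $U$ satisfies $\mathbb E|U|\le(1+\varepsilon/4)z$.

*Proof.* Since $h>r\ge D$, each set $C_i\cap U$ is always a clique. Choosing a center in $C_i$ removes all that remains of $C_i$. So each cluster receives at most one center.

At any moment, define:

- $b=|S\cap Z|$, the number of wasted centers;
- $q$, the number of indices $i$ with $S\cap C_i=\emptyset$;
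- $j=k-|S|=q-b$, the number of centers still to be chosen;
- $U_{\rm out}=U\cap Z$ and $U_{\rm in}=U\setminus Z$, of sizes $o$ and $c$.

The set $U_{\rm in}$ is a union of $q$ disjoint cliques. Define the potential
$$\Phi=\frac{o}{1-\eta}+\frac{bc}{q}.$$
If $q=0$, then $c=0$ and we take the second term to be $0$. Initially $\Phi\le z/(1-\eta)$. At the end $q=b$ or $U=\emptyset$, so $|U|\le\Phi$.

Consider one step, conditioned on the past. Here $j\ge1$, so $q\ge b+1$. Put $a=c/q$. Put $w=b/(q-1)$ if $b\ge1$, and $w=0$ otherwise. Then
$$w\le\frac{b+1}q\le1,\qquad w\le\frac{2b}q,\qquad w(c-a)=\frac{bc}q .$$

Let $\Delta_{\rm in}=|N(p)\cap U_{\rm in}|$ and $\Delta_{\rm out}=|N(p)\cap U_{\rm out}|$. The step changes the second term of $\Phi$ as follows.

- If $p\in U_{\rm out}$, it becomes $\frac{b+1}q(c-\Delta_{\rm in})\le\frac{bc}q+a-w\Delta_{\rm in}$.
- If $p\in U_{\rm in}$, it becomes $w(c-\Delta_{\rm in})=\frac{bc}q+wa-w\Delta_{\rm in}$.

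In both cases the new potential $\Phi'$ satisfies
$$\Phi'-\Phi\le\Big(a\,\mathbf 1[p\in U_{\rm out}]-\frac{\Delta_{\rm out}}{1-\eta}\Big)+w\Big(a\,\mathbf 1[p\in U_{\rm in}]-\Delta_{\rm in}\Big). \tag{2}$$

Apply Lemma 3(b) with $u=c+o$. We have $(c-\eta u)/q=(1-\eta)a-\eta o/q$. Since $j\le q\le k$, every $A\subseteq U$ satisfies
$$(1-\eta)a\Pr[p\in A]-\mathbb E|N(p)\cap A|\le\frac{\eta|A|}k+\frac{\eta o}q+\frac\eta k\le\frac\eta j\big(|A|+o+1\big). \tag{3}$$

By (3) with $A=U_{\rm out}$, the first term of (2) has expectation at most
$$\frac\eta j\cdot\frac{2o+1}{1-\eta}.$$
By (3) with $A=U_{\rm in}$, and since $a\le c/j$, the second term has expectation at most
$$w\Big(\eta a+\frac\eta j(c+o+1)\Big)\le\frac\eta j\big(2wc+o+1\big)\le\frac\eta j\Big(\frac{4bc}q+o+1\Big).$$
The two bounds sum to at most $\frac{4\eta}j(\Phi+1)$. Therefore
$$\mathbb E[\Phi'+1\mid\text{past}]\le\Big(1+\frac{4\eta}j\Big)(\Phi+1).$$

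If $U$ becomes empty early, keep $\Phi=0$ for the remaining values of $j$; the inequality still holds. Apply it for $j=k,\dots,1$. Using $4\eta\sum_{j\le k}1/j\le\varepsilon/25$ and $1/(1-\eta)\le e^{\varepsilon/50}$, we obtain
$$\mathbb E[\Phi_{\rm final}]+1\le e^{3\varepsilon/50}(z+1)\le(1+\varepsilon/8)(z+1).$$
Since $z\ge1$, this gives $\mathbb E[\Phi_{\rm final}]\le(1+\varepsilon/4)z$. $\square$

Because $h>r$, a removed point may be farther than $r$ from $S$. The next lemma shows that such points are rare.

**Lemma 5.** The expected number of removed points whose distance to the final set $S$ exceeds $r$ is at most $\varepsilon z/4$.

*Proof.* Condition on the history before phase $i$, and suppose the phase is run. Let $V$ be the set $U$ at its start, and let $v=|V|\le n/2^i$. Define
$$\Gamma=\{(x,y)\in V\times V:\ r<d(x,y)<h\}.$$

An additional independent uniform pair lies in $\Gamma$ only if, among all $L+1$ pairs, it is the unique one with the smallest distance exceeding $r$. By symmetry, $\mathbb E|\Gamma|\le v^2/(L+1)$.

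Now condition also on $h$, and fix $x\in V$. Every step of the phase starts with $|U|>v/2$. At any step with $x\in U$, Lemma 3(a) with $A=\{x\}$ gives
$$\Pr[p=x\mid\text{past}]\le\frac{2\tau_0}v\Big(\Pr[x\in N(p)\mid\text{past}]+\frac KH\Big).$$
The point $x$ is removed at most once, and there are at most $k$ steps. Summing over steps, $x$ is chosen during the phase with probability at most
$$\frac{2\tau_0}v\Big(1+\frac{kK}H\Big)\le\frac{4\tau_0}v.$$

A point counted by the lemma and removed in this phase forms a pair of $\Gamma$ with the center that removed it. So the phase contributes at most
$$\frac{4\tau_0}v\,\mathbb E|\Gamma|\le\frac{4\tau_0n}{2^iL}$$
in expectation. The sum over all phases is at most $8\tau_0n/L\le\varepsilon z/4$. $\square$

**Corollary 6.** If $r\ge D$, then Trial$(r)$ returns $S$ with $\mathrm{cost}_{(1+\varepsilon)z}(X,S)\le r$ with probability at least $\varepsilon/4$. For every $r$, running the trial and evaluating this cost takes time
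$$T=\tilde O\Big(nk+\frac{k^2}{\varepsilon^2}+\frac{nk}{\varepsilon^2z}\Big).$$

*Proof.* By Lemmas 4 and 5, the expected number of points farther than $r$ from $S$ is at most $(1+\varepsilon/2)z$. By Markov's inequality, this number exceeds $(1+\varepsilon)z$ with probability at most
$$\frac{1+\varepsilon/2}{1+\varepsilon}\le1-\frac\varepsilon4.$$

Maintaining $U$ and evaluating the cost take time $O(nk)$. The calls to Pick take time $\tilde O(kH)=\tilde O(k^2/\varepsilon^2)$. Drawing the pairs takes time $\tilde O(L)$. $\square$

## 4. Removing the knowledge of the radius

A search over a grid of radii would lose slightly in the factor, and we cannot afford to list all pairwise distances. Instead we simulate Trial$(D)$ without knowing $D$.

**Proposition 7.** For $0<\delta<1$, one can find in time $\tilde O(T/\varepsilon)$ a set $S$ of at most $k$ centers such that $\mathrm{cost}_{(1+\varepsilon)z}(X,S)\le D$ with probability at least $1-\delta$.

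*Proof.* In this proof, "cost" means $\mathrm{cost}_{(1+\varepsilon)z}$. Set
$$R_0=\Big\lceil\frac4\varepsilon\ln\frac2\delta\Big\rceil,\qquad B=(1+\log_2n)\big(1+\log_2(R_0L)\big),\qquad R_1=\Big\lceil\frac4\varepsilon\ln\frac{2B}\delta\Big\rceil.$$

The procedure Test$(\rho)$ runs $R_1$ fresh independent copies of Trial$(\rho)$. It *accepts* if one of them has cost at most $\rho$. By Corollary 6, for $\rho\ge D$ it accepts with probability at least $1-\delta/(2B)$.

Run $R_0$ *master trials* side by side, one phase at a time, each with its own independent random choices. In each phase, do the following.

1. Pool the positive distances that the master trials draw in item 1, and sort the distinct values.
2. Binary search this list with Test. Move to smaller values on acceptance and to larger values on rejection. The search ends at a cut in the list.
3. Let the master trials treat exactly the values above the cut as "exceeding $r$", and complete the phase.

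Return the cheapest solution produced by any trial, including the trials inside tests. There are at most $B$ tests, so the total time is $\tilde O(T/\varepsilon)$.

With probability at least $1-\delta$, both of the following hold.

- (i) Every test performed at a value $\rho\ge D$ accepts.
- (ii) If the master trials were run with $r=D$ and the same random choices, at least one would have cost at most $D$.

Assume (i) and (ii). If some test accepts at a value $\rho\le D$, it has produced a solution of cost at most $D$.

Otherwise, every test performed accepts exactly when $\rho>D$. Each binary search then separates the values exceeding $D$ from the others correctly. So the master trials are exact executions of Trial$(D)$, and by (ii) one of them has cost at most $D$. $\square$

## 5. Shrinking the instance, and proof of Theorem 1

The next lemma reduces the problem to $O(kz)$ points. It loses nothing in the radius or in the number of outliers.

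**Lemma 8.** Let $m\ge z$ and $M=20kz$. Suppose an algorithm $\mathcal A$ has the following property. Given a nonempty $Y\subseteq X$ with $|Y|\le M$ and an integer $1\le k'\le k$, it returns a set $P\subseteq Y$ of at most $k'$ centers, and
$$\mathrm{cost}_m(Y,P)\le D(Y,k',z)$$
with probability at least $1-\delta$.

Then $J=O(\log(2kz))$ calls to $\mathcal A$ and $O(nk+Jk\min\{n,M\})$ additional time suffice to find at most $k$ centers $S$ with $\mathrm{cost}_m(X,S)\le D$, with probability at least $19/20-J\delta$.

*Proof.* If $n\le M$, call $\mathcal A$ once. Assume $n>M$.

*A greedy sequence.* Let $S_0=\emptyset$. For $t=0,\dots,k$, let $Q_t$ be the $M$ points farthest from $S_t$, with ties broken arbitrarily, and let $\rho_t=\min_{x\in Q_t}d(x,S_t)$. For $t<k$, form $S_{t+1}$ by adding a uniform point of $Q_t$ to $S_t$. With linear-time selection, all this takes time $O(nk)$. We have $\infty=\rho_0\ge\rho_1\ge\dots\ge\rho_k$.

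With probability at least $1-kz/M=19/20$, no chosen point is an outlier. Assume this from now on.

If $\rho_{t-1}>D$, the first $t$ chosen points are pairwise more than $D$ apart, so they lie in $t$ different clusters. It follows that $\rho_k\le D$. Indeed, otherwise $S_k$ would meet every cluster. Then at most $z<M$ points would be farther than $D$ from $S_k$, contradicting $\rho_k>D$.

*The subinstances.* For $r\ge\rho_k$, define
$$t(r)=\min\{t:\rho_t\le r\},\qquad Y(r)=\{x\in X:d(x,S_{t(r)})>r\}\subseteq Q_{t(r)}.$$
If $r\ge D$, then $S_{t(r)}$ meets $t(r)$ different clusters, and $Y(r)$ is disjoint from all of them. Hence
$$Y(r)\text{ lies in the union of }Z\text{ and }k-t(r)\text{ clusters.} \tag{4}$$

Let $\Lambda=\{d(x,S_t):1\le t\le k,\ x\in Q_t\}$. This set contains $\rho_1,\dots,\rho_k$, and its minimum is $\rho_k$. Let $\lambda^*$ be its largest element that is at most $D$. No element of $\Lambda$ lies in $(\lambda^*,D]$, so $t(\lambda^*)=t(D)$ and $Y(\lambda^*)=Y(D)$. Thus (4) holds at every $\lambda\in\Lambda$ with $\lambda\ge\lambda^*$.

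*The search.* To *probe* $\lambda\in\Lambda$, run $\mathcal A$ on $Y(\lambda)$ with $k-t(\lambda)$ centers, obtaining $P$. If $t(\lambda)=k$ or $Y(\lambda)=\emptyset$, take $P=\emptyset$ instead. Compute $f=\mathrm{cost}_m(Y(\lambda),P)$. Then
$$\mathrm{cost}_m(X,S_{t(\lambda)}\cup P)\le\max\{\lambda,f\}.$$
Call the right-hand side the *value* of the probe.

Binary search $\Lambda$, moving to smaller elements if $f\le\lambda$ and to larger elements otherwise. Return the solution from the probe of least value. Finding the successive medians takes time $O(kM)\le O(nk)$ in total.

Suppose all calls to $\mathcal A$ succeed. By (4), $f\le D$ whenever $\lambda\ge\lambda^*$. There are three kinds of probe.

- A probe at $\lambda>\lambda^*$ has $f\le D<\lambda$, so it moves toward $\lambda^*$.
- A probe at $\lambda<\lambda^*$ either moves toward $\lambda^*$ or has value $\lambda\le D$.
- A probe at $\lambda^*$ has value at most $D$.

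So some probe has value at most $D$. $\square$

### Proof of Theorem 1

Put $\gamma=\varepsilon/7$ and $s=\lceil12nk\ln n/(\gamma^2z)\rceil$.

- If $s\ge n$, let $W=X$ and $z'=z$.
- Otherwise let $W$ be a multiset of $s$ independent uniform points of $X$. Put $\mu=sz/n$ and $z'=\lfloor(1+\gamma)\mu\rfloor$.

In both cases $|W|=\min\{n,s\}$ and $1\le z'=O(k\log n/\varepsilon^2)$.

Apply Lemma 8 to $(W,k,z')$ with $m=(1+\gamma)z'$. For $\mathcal A$, use Proposition 7 with accuracy $\gamma$ and $\delta=1/(20J)$. With probability at least $9/10$, we obtain a nonempty set $S$ of at most $k$ centers with
$$\mathrm{cost}_{(1+\gamma)z'}(W,S)\le D(W,k,z'). \tag{5}$$

*Correctness.* If $s\ge n$, then (5) suffices. Otherwise $\mu\ge12k\ln n/\gamma^2$, and we use two Chernoff bounds.

First, $W$ contains more than $(1+\gamma)\mu$ outliers with probability at most $e^{-\gamma^2\mu/3}\le n^{-4}\le1/16$. Outside this event, $D(W,k,z')\le D$.

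Second, call a nonempty set of at most $k$ points of $X$ *bad* if more than $(1+\varepsilon)z$ points of $X$ are farther than $D$ from it. Fix a bad set. Except with probability $e^{-\gamma^2\mu/2}\le n^{-6k}$, the number of points of $W$ farther than $D$ from it exceeds
$$(1-\gamma)(1+7\gamma)\mu\ge(1+\gamma)^2\mu\ge(1+\gamma)z'.$$
There are at most $n^k$ bad sets. So this holds for all of them simultaneously, except with probability $n^{-5k}\le1/32$.

If neither exceptional event occurs, (5) shows that $S$ is not bad. That is, $\mathrm{cost}_{(1+\varepsilon)z}(X,S)\le D$. The total failure probability is at most $\frac1{10}+\frac1{16}+\frac1{32}<\frac14$.

*Time.* Each call to $\mathcal A$ has at most $n'=\min\{|W|,20kz'\}$ points. In particular $n'k/(\gamma^2z')=O(k^2/\varepsilon^2)$. The total time is therefore
$$O(|W|k)+\tilde O\Big(\frac{n'k}\varepsilon+\frac{k^2}{\varepsilon^3}\Big).$$

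- Bound (a) follows from $n'\le|W|\le n$.
- Bound (b) follows from $n'\le20kz'=\tilde O(k^2/\varepsilon^2)$.
- Bound (c) follows from $n'\le|W|\le s=\tilde O(nk/(\varepsilon^2z))$ and $z<n$. $\square$

## 6. Exactly $z$ outliers: proof of Theorem 2

The principle that a point should be covered many times for each time it is chosen also has a deterministic form.

Fix $r\ge0$. Give each point an *age* in $\{1,2,\dots\}\cup\{\infty\}$, initially $\infty$. Repeat the following round.

> **Round**
>
> 1. Set $U=X$ and $S=\emptyset$. While $|S|<k$ and $U\ne\emptyset$, add to $S$ a point $p\in U$ of maximum age, and remove from $U$ all points within distance $r$ of $p$.
> 2. If $|U|\le z$, stop and return $S$.
> 3. Otherwise the round *fails*. Set the age of each center to 1. Add 1 to the age of every other removed point, with $\infty+1=\infty$. Leave the ages in $U$ unchanged.

**Lemma 9.** If $r\ge D$, at most $z^2+z$ rounds fail.

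*Proof.* In any round, a cluster contains at most one center. If it contains one, the whole cluster is removed.

We first prove an invariant:
$$\text{for every integer }\theta\ge0,\text{ each cluster has at most }\theta\text{ points of age at most }\theta. \tag{6}$$
This holds initially, and it always holds for $\theta=0$. If a cluster receives no center in a round, its ages do not decrease. If it receives a center, that point gets age 1 and all its other ages increase by 1. For $\theta\ge1$, it then has at most $1+(\theta-1)$ points of age at most $\theta$. This proves (6).

Let $\Psi$ be the sum of the finite ages of the outliers. Initially $\Psi=0$, and always $\Psi\ge0$.

Consider a failed round. It has exactly $k$ centers. Let $b$ of them be outliers. Then exactly $b$ clusters have no center. We have $b\ge1$, since otherwise $U\subseteq Z$. In the two cases below, ages are those at the start of the round.

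*Case 1: some outlier chosen as a center has infinite age.* Its age becomes finite and stays finite, so this case occurs at most $z$ times. Each time, every outlier's contribution to $\Psi$ grows by at most 1. So $\Psi$ grows by at most $z$.

*Case 2: all $b$ outliers chosen as centers have finite age.* Let $\theta$ be the least of their ages. Every point of the final set $U$ was available whenever a center was chosen, so its age is at most $\theta$. By (6), $U$ contains at most $b\theta$ points of clusters.

Let $y$ be the number of removed outliers, including the $b$ centers. Since the round fails,
$$z+1\le|U|\le(z-y)+b\theta,$$
so $y-b\theta\le-1$.

An outlier chosen as a center changes $\Psi$ by at most $1-\theta$. Every other removed outlier changes it by at most 1. Thus $\Psi$ changes by at most $y-b\theta\le-1$.

Case 1 adds at most $z^2$ to $\Psi$ in total, so Case 2 occurs at most $z^2$ times. $\square$

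### Proof of Theorem 2

A round takes time $O(nk)$. For a given $r$, run at most $z^2+z+1$ rounds. Any returned set satisfies $\mathrm{cost}_z(X,S)\le r$. By Lemma 9, a set is returned whenever $r\ge D$.

The value $D$ is one of the $n^2$ distances $d(x,y)$. Binary search these distances using median selection, moving down when a set is returned and up otherwise. Keep the set returned at the smallest radius. That radius is at most $D$. The total time is $O(n^2+nkz^2\log n)$, which proves (a).

For (b), use this algorithm as $\mathcal A$ in Lemma 8, with $m=z$ and $\delta=0$. There are $O(\log(2kz))$ calls. Each has at most $20kz$ points and takes time $O(k^2z^3\log(2kz))$. $\square$

## 7. Polynomial dependence on $1/\varepsilon$ is necessary

The following is a quantitative version of the $\Omega(z^2)$ bound of [13].

**Proposition 10.** Let $\alpha\ge1$, $z\ge16k$, $0\le\varepsilon\le k/(2z)$ and $n=z+2k$. Suppose an algorithm makes at most $Q$ distance queries and returns at most $k$ centers from $X$. If on every input it achieves $\mathrm{cost}_{(1+\varepsilon)z}\le\alpha\,\mathrm{OPT}$ with probability at least $1/2$, then $Q\ge z^2/16$.

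*Proof.* Choose disjoint pairs $P_1,\dots,P_k\subseteq X$ uniformly at random. Put the two points of each pair at distance 1, and all other distinct points at distance $\alpha+1$. This is a metric with $\mathrm{OPT}\le1$.

A successful output covers at least $2k-\varepsilon z\ge3k/2$ points within radius $\alpha$, so it meets at least $k/2$ pairs. Hence the expected number of pairs met is at least $k/4$.

Fix the algorithm's random choices and all pairs other than $P_i$. Then $P_i$ is a uniform pair among the remaining $z+2$ points. Consider the run on the metric in which the points of $P_i$ are also at distance $\alpha+1$. This run does not depend on $P_i$, and the true run agrees with it unless it queries $P_i$.

So the true output meets $P_i$ with probability at most
$$\frac{Q}{\binom{z+2}2}+\frac{2k}{z+2}\le\frac{2Q}{z^2}+\frac18 .$$
Summing over $i$ gives $2Q/z^2+1/8\ge1/4$, and hence $Q\ge z^2/16$. $\square$

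For $0<\varepsilon\le1/32$ and $z=\lfloor k/(2\varepsilon)\rfloor$, this gives a lower bound of $\Omega(k^2/\varepsilon^2)$ queries. On these instances, Theorem 1 takes time $\tilde O(k^2/\varepsilon^3)$. Whether the remaining factor $1/\varepsilon$ can be removed is open.
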